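# A Bohr–Sommerfeld rule for the small eigenvalues of the Dirac bag model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbaroux, Le Treust, Raymond and Stockmeyer found the semiclassical asymptotics of the $k$-th positive eigenvalue of the magnetic Dirac operator with infinite-mass boundary condition, for fixed $k$. The number of exponentially small eigenvalues, however, is of order $1/h$. We prove an asymptotic formula with the exact prefactor when $k$ grows, in terms of an obstacle problem. For a constant field on a convex domain, it holds for every positive eigenvalue that is small compared with the Landau gap. With no assumption on the minima of the scalar potential, we determine these eigenvalues up to a power of $h$ and obtain a Weyl law with logarithmic remainder.

## 1. Introduction

Throughout, $\Omega\subset\mathbb C$ is bounded and simply connected with $C^2$ boundary, and $B$ is Lipschitz and positive on $\overline\Omega$. Let $\Delta\phi=B$ with $\phi|_{\partial\Omega}=0$, and put $a=-\partial_2\phi+i\partial_1\phi$. Define
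$$\mathfrak d=-2ih\partial_z-\bar a,\qquad \mathfrak d^\times=-2ih\partial_{\bar z}-a .$$
The Dirac bag operator is $(u,v)\mapsto(\mathfrak d v,\mathfrak d^\times u)$ on $H^1(\Omega,\mathbb C^2)$ with the condition $v=i\mathbf n u$ on $\partial\Omega$. Here $\mathbf n\in\mathbb C$ is the outer unit normal. Let $\lambda_1(h)\le\lambda_2(h)\le\cdots$ be its positive eigenvalues.

### 1.1 Known results

Consider the hypothesis

**(M)** $\phi$ attains its minimum at a unique point $x_0$, and this minimum is non-degenerate.

Barbaroux, Le Treust, Raymond and Stockmeyer [1, Theorem 1.11] proved that under (M), for each **fixed** $k$,
$$\lambda_k(h)=\frac{X_k}{Y_k}\,h^{1-k}e^{2\phi(x_0)/h}(1+o(1)).\tag{1}$$
Here $X_k$ is the minimum of $\|f\|^2_{L^2(\partial\Omega)}$ over Hardy functions $f=(z-x_0)^{k-1}+O(|z-x_0|^k)$. The number $Y_k$ is the minimum of $\int_{\mathbb C}|P(y)|^2e^{-\operatorname{Hess}\phi(x_0)(y,y)}dy$ over monic polynomials of degree $k-1$.

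To my knowledge, (1) is still the best result on general domains. Work on strips [2], on shape optimization [3] and on the Dirichlet–Pauli operator [4] also concerns fixed $k$. For indices of order $1/h$, the closest result I know is that of Hitrik, Sjöstrand and Vogel [5]. They count the exponentially small singular values of a weighted $\bar\partial$ operator on a closed Riemann surface by means of a double obstacle problem, with error $o(1/h)$.

### 1.2 New results

For $t>0$ let $w_t$ solve the obstacle problem
$$w\ge0,\qquad \Delta w=B\,1_{\{w>0\}}\ \text{ in }\Omega,\qquad w=t\ \text{ on }\partial\Omega .\tag{2}$$
We call $K_t=\{w_t=0\}$ the *core*. Set
$$S(t)=\frac1{2\pi}\int_{K_t}B,\qquad \sigma_*=\frac1{2\pi}\int_\Omega B,\qquad t_0=-\min\phi .$$
By Lemma 5, $S$ is a decreasing homeomorphism from $(0,t_0]$ onto $[0,\sigma_*)$. Let $t(\sigma)$ be its inverse.

Call $\sigma\in(0,\sigma_*)$ *regular* if $K_{t(\sigma)}$ is the closure of a Jordan domain with Lipschitz boundary. Let $\mu_\sigma$ be the probability measure on $K_{t(\sigma)}$ of least energy for the Green kernel of $\Omega$. Put
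$$\mathcal B(\sigma)=\exp\int\log B\,d\mu_\sigma,\qquad \vartheta_k=\frac{\sqrt{2\pi}}{(k-1)!}\Big(\frac{k-\frac12}{e}\Big)^{k-\frac12}.$$
By Stirling's formula, $\vartheta_k\to1$ as $k\to\infty$.

**Theorem 1.** *Let $h\to0$ along a sequence, let $k=k(h)\ge1$, and suppose that $\sigma:=(k-\frac12)h\to\sigma_\infty$. Assume one of the following:*

- *(a) $\sigma_\infty=0$ and (M) holds;*
- *(b) $\sigma_\infty\in(0,\sigma_*)$ is regular;*
- *(c) $\sigma_\infty=\sigma_*$ and $(\sigma_*-\sigma)/\sqrt h\to+\infty$.*

*Then*
$$\boxed{\ \lambda_k(h)=\vartheta_k\sqrt{\frac{h\,\mathcal B(\sigma)}{\pi}}\;e^{-2t(\sigma)/h}\,(1+o(1)).\ }\tag{3}$$

For bounded $k$, formula (3) is equivalent to (1); see §6.1. The new content is the case $k\to\infty$.

**Corollary 2.**

*(i) Under (M), there is $\sigma_0>0$ such that (3) holds uniformly for $1\le k\le\sigma_0/h$.*

*(ii) Let $\Omega$ be convex, let $B$ be constant, and let $L(h)\to+\infty$ arbitrarily slowly. Uniformly for $1\le k\le \frac{B|\Omega|}{2\pi h}-\frac{L(h)}{\sqrt h}$,*
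$$\lambda_k(h)=\vartheta_k\sqrt{Bh/\pi}\;e^{-2t/h}(1+o(1)),\qquad\text{where }\ B|K_t|=2\pi h\big(k-\tfrac12\big).$$

*(iii) For any $\Omega$ and $B$, one has $\lambda_{k(h)}(h)=o(\sqrt h)$ if and only if $(\sigma_*-kh)/\sqrt h\to+\infty$. Thus (ii) covers all positive eigenvalues that are $o(\sqrt h)$.*

The next result needs neither (M) nor any regularity or connectedness of the core.

**Theorem 3.** *There are $C,h_0>0$ such that, for $h<h_0$ and all $k\geq1$ with $\sigma=(k-\frac12)h\le\sigma_*-\sqrt h$,*
$$h^{C}e^{-2t(\sigma)/h}\le\lambda_k(h)\le Ce^{-2t(\sigma)/h}.\tag{4}$$
*Consequently, locally uniformly in $t>0$,*
$$\#\{k:\lambda_k(h)\le e^{-2t/h}\}=\frac1{2\pi h}\int_{K_t}B+O\big(\log(1/h)\big).$$

For disconnected or singular cores I claim only Theorem 3. Negative eigenvalues are not treated.

**Sources of ideas.** The reduction to a Hardy space follows [1], with a sharper trace estimate. The use of Borsuk's theorem with Blaschke products is due to Fisher and Micchelli [6]. Szegő-type asymptotics for Hardy embeddings with a fixed weight go back to Parfenov [7]. Lemma 7 follows Yulmukhametov's atomization idea [8]. The $\bar\partial$-correction in §6.4 is modelled on Hedenmalm and Wennman [9].

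Positive constants $c,C$ are independent of $h$ and $k$, and $D(z,r)$ denotes a disc. We always write $n=k-1$.

## 2. Reduction to a Hardy space

Let $\mathscr H^2$ denote Hardy spaces. The space $\mathcal H=e^{-\phi/h}\mathscr H^2(\Omega)$ consists of the $L^2$ solutions of $\mathfrak d^\times u=0$ with $L^2$ trace. For $0\ne u\in H^1(\Omega)+\mathcal H$, let $r(u)$ be the positive root $\lambda$ of
$$\|\mathfrak d^\times u\|^2+h\lambda\|u\|_{\partial\Omega}^2=\lambda^2\|u\|^2 .$$
By [1, Theorem 1.9], $\lambda_k$ is the minimum of $\max_{W\setminus\{0\}} r$ over $k$-dimensional subspaces $W\subset H^1(\Omega)+\mathcal H$. Let $\nu_k$ be the same min–max over subspaces of $\mathcal H$, where $r(u)=h\|u\|^2_{\partial\Omega}/\|u\|^2$.

**Lemma 4.** *We have $\lambda_k\le\nu_k$. If $h\le1$ and $\lambda_k\le c\sqrt h$, then*
$$\nu_k\le\lambda_k\big(1+C(\lambda_k/\sqrt h)^{1/2}\big).$$

*Proof.* The first claim is immediate. For the second, given $g\in L^2(\Omega)$, solve $\mathfrak d^\times\mathfrak d v=g$ with $v\in H^2\cap H^1_0$. Put $u_1=\mathfrak d v$ and $u_2=\mathfrak d^\times v$. Since $\mathfrak d^\times\mathfrak d-\mathfrak d\mathfrak d^\times=2hB$,
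$$\|u_2\|^2+2h\int B|v|^2=\|u_1\|^2\le\|g\|\|v\|,\qquad \mathfrak d u_2=g-2hBv .$$
Hence $\|u_2\|\le\|u_1\|\le Ch^{-1/2}\|g\|$ and $\|\mathfrak d u_2\|\le C\|g\|$. Moreover,
$$-2ih\,\partial_{\bar z}(u_1\bar u_2)=g\bar u_2-u_1\overline{\mathfrak d u_2}\ \text{ in }\Omega,\qquad u_1\bar u_2=\bar{\mathbf n}^2|u_1|^2\ \text{ on }\partial\Omega .$$
With $X$ a $C^1$ extension of $\mathbf n$, Green's formula gives
$$\|u_1\|^2_{\partial\Omega}=2\int_\Omega\partial_{\bar z}(Xu_1\bar u_2)\le Ch^{-3/2}\|g\|^2 .$$

Let $W$ be a minimizing subspace for $\lambda=\lambda_k$. For $u\in W$ we have $h\|u\|^2_{\partial\Omega}\le\lambda\|u\|^2$ and $\|\mathfrak d^\times u\|\le\lambda\|u\|$. Take $g=\mathfrak d^\times u$. Then $u_0=u-u_1\in\mathcal H$ depends linearly on $u$, and
$$\|u_0\|\ge(1-C\lambda h^{-1/2})\|u\|,\qquad \sqrt h\,\|u_0\|_{\partial\Omega}\le\sqrt\lambda\,\big(1+C\lambda^{1/2}h^{-1/4}\big)\|u\| .$$
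The $k$-dimensional test space $\{u_0:u\in W\}$ gives the claim. ∎

Let $F:\mathbb D\to\Omega$ be a Riemann map, with $F(0)=x_0$ when (M) holds. By the Kellogg–Warschawski theorem, $J=|F'|$ is Hölder continuous and positive on $\overline{\mathbb D}$.

From now on we work in $\mathbb D$, with boundary $\mathbb T$, and keep the names $\phi,w_t,K_t,\mu_\sigma$ for the pulled-back objects. Then $\Delta\phi=b:=(B\circ F)J^2$, $\phi\in C^2(\overline{\mathbb D})$, and (2) holds with $b$ in place of $B$. Cauchy's estimates give $|\nabla b|\le C/(1-|z|)$.

On $\mathscr H^2=\mathscr H^2(\mathbb D)$, with $\|f\|^2=\int_{\mathbb T}|f|^2ds$, consider the compact positive form
$$M(f)=\int_{\mathbb D}|f|^2Je^{-2\phi/h}.$$
Let $\Lambda_1\ge\Lambda_2\ge\cdots$ be its eigenvalues. The isometry $f\mapsto(f\circ F)\sqrt{F'}$ and the min–max principle give
$$\nu_k=\frac h{\Lambda_k},\qquad \Lambda_k=\min_{\operatorname{codim}Y=n}\ \sup_{0\neq f\in Y}\frac{M(f)}{\|f\|^2}.\tag{5}$$

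## 3. The obstacle problem

We use the following standard facts about solutions $W\ge0$ of $\Delta W=f1_{\{W>0\}}$, where $c\le f\le C$.

**(O1)** [10, 11] The Dirichlet problem has a unique solution. It is $C^1$, increases with the boundary data, and decreases with $f$. In particular, $|w_t-w_{t'}|\le|t-t'|$.

Families of solutions that are bounded at one point are locally precompact in $C^1$. If $W_j\to W$ and $f_j\to f$ locally uniformly, then $W$ solves the limiting equation. Also, each compact subset of the interior of $\{W=0\}$ eventually lies in $\{W_j=0\}$.

**(O2)** (Caffarelli [10]; for variable $f$ see [12] and [13, §5.1].) There are universal $\varepsilon,\alpha,r,C>0$ with the following property. Suppose that $0\in\partial\{W>0\}$ and that, in $D(0,1)$,
$$\|f-1\|_{C^{0,1}}\le\varepsilon,\qquad |W-\tfrac12(\operatorname{Re}y)_+^2|\le\varepsilon .$$
Then in $D(0,r)$ the set $\{W=0\}$ is the subgraph of a function of $\operatorname{Im}y$ with $C^{1,\alpha}$ norm at most $C$.

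If $f$ is Lipschitz, these hypotheses hold after rotation and rescaling, with arbitrarily small $\varepsilon$, at every free boundary point where $\{W=0\}$ has positive density. Consequently, suppose that $W_j\to W$ as in (O1), with $f_j$ uniformly Lipschitz. Near such a point the sets $\{W_j=0\}$ are eventually subgraphs, bounded in $C^{1,\alpha}$ and convergent in $C^1$.

**(O3)** If $f$ is constant and $W$ is a solution in the whole plane, then $\{W=0\}$ is convex [10]. If this set is compact and has positive area, it is an ellipse [14].

Let $G(z,\zeta)=\log\left|\frac{1-\bar z\zeta}{z-\zeta}\right|$ and $G^\tau=\int G(\cdot,\zeta)\,d\tau(\zeta)$. Since $|z-\zeta|\le|1-\bar z\zeta|\le2$,
$$0\le G\le\log\frac2{|z-\zeta|},\qquad|\nabla_zG|\le\frac2{|z-\zeta|},\qquad|\nabla^2_\zeta G|\le\frac C{|z-\zeta|^2}.\tag{6}$$
For a given $t$ write $w=w_t$, $K=K_t$ and $\delta=\operatorname{dist}(K,\mathbb T)$, and define
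$$V=\phi+t-w=-\frac1{2\pi}\int_KG(\cdot,\zeta)\,b(\zeta)\,dA(\zeta).$$
If $K$ has positive area, let $\mu$ be its Green equilibrium measure and $m$ the energy of $\mu$. Put $\omega=G^\mu$. By Frostman's theorem, $\omega\le m$ everywhere and $\omega=m$ almost everywhere on $K$.

**Lemma 5.** *The function $S$ is convex on $(0,\infty)$ and vanishes on $[t_0,\infty)$. It is a decreasing homeomorphism from $(0,t_0]$ onto $[0,\sigma_*)$. For $0<\sigma<\sigma_*$ and $t=t(\sigma)$,*
$$\int\phi\,d\mu+t+\sigma m=0,\qquad t_0-t(\sigma)=\int_0^\sigma m(\sigma')\,d\sigma' .\tag{7}$$
*For small $\sigma$ we have $t_0-t(\sigma)\le C\sigma\log(1/\sigma)$. For small $t$,*
$$\{|z|\le1-C\sqrt t\}\subset K\subset\{|z|\le1-c\sqrt t\}.\tag{8}$$
*In particular, $\delta\ge c\sqrt t$ and $c\sqrt t\le\sigma_*-\sigma\le C\sqrt t$ for all $t\in(0,t_0]$.*

*Proof.* For $t\ge t_0$ we have $w_t=\phi+t$, so $S(t)=0$. For $t<t_0$ we have $S(t)>0$, since otherwise $w_t=\phi+t$ would be negative somewhere.

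Fix $t<t_0$. For every $t'>0$, Fubini's theorem gives
$$0\le\int w_{t'}\,d\mu=\int\phi\,d\mu+t'+\frac1{2\pi}\int_{K_{t'}}b\,\omega\le\int\phi\,d\mu+t'+mS(t'),$$
with equality throughout when $t'=t$. This proves the first identity in (7), and also
$$S(t')\ge S(t)-(t'-t)/m.$$
Thus $S$ has a supporting line at every point. It is therefore convex and continuous, and it is strictly decreasing on $(0,t_0]$.

As $t\to0$, $w_t\to0$ uniformly, so $b1_{\{w_t>0\}}\to0$ in distributions and $S(t)\to\sigma_*$. The inverse of $S$ is convex with subgradient $-m(\sigma)$, which gives the second identity in (7).

Evaluating $w\ge0$ at a minimum point of $\phi$ gives $t_0-t\le\|V\|_\infty$. Since $|K|\le C\sigma$, (6) bounds this by $C\sigma\log(1/\sigma)$.

For a constant right-hand side $f$, the core is a disc whose radius $r$ satisfies
$$t=f\Big(\frac{1-r^2}4+\frac{r^2}2\log r\Big)\sim \frac f2(1-r)^2\quad(r\to1).$$
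Comparison with $f=\min b$ and $f=\max b$ gives (8). The last assertions follow from (8) and monotonicity. ∎

## 4. Proof of Theorem 3

**Lemma 6.** *Let $\rho$ be a bounded probability density with compact support in $\mathbb D$. Let $Q\in\mathscr H^2$ be zero-free with $\|Q\|=1$. Then*
$$\log\Lambda_k\ge-2n\sup G^\rho+\int\Big(\log|Q|^2+\log J-\frac{2\phi}h-\log\rho\Big)\rho .$$

*Proof.* Let $\mathbf c$ lie on the unit sphere $S^{2n+1}\subset\mathbb C^{n+1}$. By the Carathéodory–Fejér theorem, there is a unique holomorphic function on $\mathbb D$ of least sup norm whose first $n+1$ Taylor coefficients are $\mathbf c$. It has the form $\kappa(\mathbf c)\Pi_{\mathbf c}$, where $\kappa(\mathbf c)>0$ and $\Pi_{\mathbf c}$ is a Blaschke product of degree at most $n$.

The function $\kappa$ is the restriction of a norm, so it is continuous. By uniqueness and Montel's theorem, $\mathbf c\mapsto\Pi_{\mathbf c}$ is odd and continuous for locally uniform convergence. Hence $\mathbf c\mapsto Q\Pi_{\mathbf c}$ is odd and weakly continuous in $\mathscr H^2$.

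By the Borsuk–Ulam theorem, some $f=Q\Pi_{\mathbf c}$ is orthogonal to the first $n$ eigenvectors of $M$. As $\|f\|=1$, Jensen's inequality gives
$$\log\Lambda_k\ge\log M(f)\ge\int\rho\,\log\frac{|f|^2Je^{-2\phi/h}}\rho .$$
Finally, if $a_i$ are the zeros of $\Pi_{\mathbf c}$, then $\int\rho\log|\Pi_{\mathbf c}|=-\sum_i G^\rho(a_i)\ge-n\sup G^\rho$. ∎

**Lemma 7.** *Let $h\le\frac12$ and $S(t)=nh$. There is a Blaschke product $\Pi$ of degree $n$ such that $\log|\Pi|\le V/h+C\log(1/h)$ in $\mathbb D$.*

*Proof.* For $n=0$ take $\Pi=1$. Otherwise, let $H:[0,4]\to[-1,1]^2$ be Hilbert's space-filling curve. It sends length to area and satisfies $|H(s)-H(s')|\le C_H|s-s'|^{1/2}$. Up to null sets, the preimage of each dyadic subsquare is an interval.

The measure $\tau=b1_K\,dA/(2\pi h)$ has mass $n$ and density at most $C/h$. Pull its density back by $H$, and cut $[0,4]$ into intervals $I_1,\dots,I_n$ of mass one. This gives $\tau=\sum\tau_i$, where $\tau_i$ is a probability measure on $H(I_i)\cap K$ and $|I_i|\ge ch$.

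Put $d_i=C_H|I_i|^{1/2}$. Let $a_i$ be the barycentre of $\tau_i$, and let $\Pi$ have zeros $a_1,\dots,a_n$. For $z\in\mathbb D$,
$$\log|\Pi(z)|-\frac{V(z)}h=\sum_ie_i,\qquad e_i=\int\big(G(z,\zeta)-G(z,a_i)\big)\,d\tau_i(\zeta).$$
Set $q_i=\int_{I_i}(|z-H(s)|^2+h)^{-1}ds$. Then $\sum q_i\le C\log(1/h)$.

If $\operatorname{dist}(z,H(I_i))\ge2d_i$, expand $G(z,\cdot)$ at $a_i$. The linear term integrates to zero, so (6) gives $e_i\le Cq_i$.

Otherwise $H(I_i)\subset \overline{D(z,3d_i)}$, so $q_i\ge c$. For $\zeta\in\operatorname{supp}\tau_i$,
$$\frac{|z-a_i|\,|1-\bar z\zeta|}{|1-\bar za_i|}\le|z-a_i|+d_i\le4d_i .$$
Hence $e_i\le\int\log(4d_i/|z-\zeta|)\,d\tau_i$. In both cases,
$$e_i\le Cq_i+\int_0^{|I_i|^{1/2}/4}\tau_i(D(z,r))\,\frac{dr}r .$$

For $r\le\frac12$, the disc $D(z,r)$ meets at most four dyadic squares of side in $[2r,4r)$. These correspond to at most four intervals of length less than $16r^2$. Each such interval meets at most two of the $I_i$ with $|I_i|>16r^2$. So the sum of the last integrals is at most
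$$\int_0^{1/2}\min(8,Cr^2/h)\,\frac{dr}r\le C\log(1/h).\qquad∎$$

*Proof of Theorem 3.* Let $t=t(\sigma)$. By Lemma 5, $\delta\ge 2c\sqrt h$ for some $c>0$. Let $\rho$ be the convolution of $\mu$ with the uniform probability density on $D(0,c\sqrt h)$.

Then $\rho\le C/h$ and $\int\phi\rho\le\int\phi\,d\mu+Ch$. By superharmonicity of $G$, also $G^\rho\le\omega\le m$. Apply Lemma 6 with constant $Q$. Using (7) and $2\sigma/h=2n+1$, we get
$$\log\Lambda_k\ge m+2t/h-\log(C/h).$$
Since $\lambda_k\le h/\Lambda_k$, this proves the upper bound in (4).

Next apply Lemma 7 at $t(nh)$, where $V-\phi\le t(nh)$. Taking $Y=\Pi\mathscr H^2$ in (5) gives $\Lambda_k\le h^{-C}e^{2t(nh)/h}$. By convexity and Lemma 5,
$$t(nh)-t(\sigma)\le t_0-t(h/2)\le Ch\log(1/h).$$
Lemma 4 gives $\lambda_k\ge\min(c\sqrt h,\nu_k/2)$, and the lower bound in (4) follows.

For the counting statement, fix $t>0$ and put $\varepsilon=C'h\log(1/h)$ with $C'$ large. By (4), every $k$ with $(k-\frac12)h\le S(t+\varepsilon)$ is counted. The least $k$ with $(k-\frac12)h>S(t-\varepsilon)$ is not counted, and hence neither is any larger $k$. The claim follows because the convex function $S$ is locally Lipschitz. ∎

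## 5. Uniform geometry of the core

Fix a sequence $\sigma\to\sigma_\infty$ as in (a), (b) or (c). The parameter $h$ plays no role in this section. Statements hold far enough along the sequence, and constants may depend on the sequence. Define the length scale
$$\ell=\sqrt\sigma\ \text{ in case (a)},\qquad \ell=1\ \text{ in case (b)},\qquad\ell=\sqrt t\ \text{ in case (c)}.$$
Write $\Gamma=\partial K$, $U=\mathbb D\setminus K$, and $p=|\nabla\omega|/2\pi$ on $U$. Let $d$ be the signed distance to $\Gamma$, positive in $U$.

**Lemma 8.**

1. *$K$ is the closure of a Jordan domain, and $\delta\ge c\ell$. In each disc $D(\zeta,c\ell)$ with $\zeta\in\Gamma$, the set $K$ is a subgraph whose $C^{1,\alpha}$ norm, after dilation by $1/\ell$, is bounded. In cases (a) and (b), $K$ stays in a fixed compact subset of $\mathbb D$ and $\operatorname{diam}K\le C\ell$.*
2. *Let $\nu(\zeta)\in\mathbb C$ be the unit normal to $\Gamma$ pointing into $U$. If $r/\ell\to0$, then*
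$$\frac{w(\zeta+r\nu(\zeta)y)}{b(\zeta)r^2}\to\tfrac12(\operatorname{Re}y)_+^2,$$
*uniformly for $\zeta\in\Gamma$ and bounded $y$.*
3. *$w\ge cd^2$ in $U$.*
4. *The function $p$ extends continuously to $\Gamma$ and is positive there. For $\zeta\in\Gamma$ and $z\in\overline U\cap D(\zeta,c\ell)$,*
$$|p(z)/p(\zeta)-1|\le C(|z-\zeta|/\ell)^\alpha .$$
5. *In case (a), put $B_0=B(x_0)$ and $R_0=|F'(0)|$, and let $D_0$ be the determinant of $\operatorname{Hess}\phi(x_0)$ in the original coordinates. Then*
$$m(\sigma)=\frac12\log\frac{2R_0^2D_0}{B_0\sigma}+o(1).$$

*Proof.* We first prove 1 and 5. Case (b) follows directly from (O1) and (O2).

*Case (a).* By (6) and $|K|\le C\sigma$, we have $|\nabla V|\le C\ell$. On $K$ we have $\phi=V-t\le-t$, and $t\to t_0$. So $K$ shrinks to $0$. Also $\nabla\phi=\nabla V$ on $K$, so (M) gives $K\subset D(0,C\ell)$.

Take $\zeta\in K$ and write $w(z)=\phi(z)-\phi(\zeta)-V(z)+V(\zeta)$. By (M),
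$$c|z|^2-C\ell^2\le w(z)\le C(|z|^2+\ell^2).\tag{9}$$
Along subsequences, $w(\ell y)/\ell^2$ therefore converges to a solution $W$ in the plane with right-hand side $b(0)$. Its zero set $K_\infty$ is compact by (9). Passing to the limit in the equation shows that $1_{K/\ell}\to1_{K_\infty}$ weakly, so $|K_\infty|=2\pi/b(0)$. By (O3), $K_\infty$ is an ellipse, and (O1) and (O2) give 1.

Passing to the limit in the formula for $V$ gives
$$W(y)=\tfrac12\operatorname{Hess}\phi(0)(y,y)-\frac{b(0)}{2\pi}\int_{K_\infty}\log|y-y'|\,dA(y')+\text{const}.$$
Let $a_1,a_2$ be the semi-axes of $K_\infty$. Inside the ellipse, the Hessian of $\frac1{2\pi}\int_{K_\infty}\log|y-y'|\,dA(y')$ is, in principal axes, the classical $\operatorname{diag}(a_2,a_1)/(a_1+a_2)$. Since $W=0$ there,
$$R_0^4D_0=\frac{b(0)^2a_1a_2}{(a_1+a_2)^2},\qquad a_1a_2=\frac2{b(0)},\qquad b(0)=R_0^2B_0 .$$
So the logarithmic capacity $(a_1+a_2)/2$ of $K_\infty$ has square $B_0/(2R_0^2D_0)$. Now $m=-\log\operatorname{cap}K+o(1)$, and $K/\ell$ lies between the dilates $(1\pm o(1))K_\infty$. This gives 5.

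*Case (c).* Take any convergent sequence $\xi\to\xi_\infty$ in $\mathbb T$. The functions $w(\xi(1+\ell y))/t$ lie in $[0,1]$, have bounded Laplacian, and equal $1$ on the rescaled circle. Along subsequences they therefore converge, locally uniformly up to the boundary, to a bounded solution $W$ in $\{\operatorname{Re}y<0\}$. Its right-hand side is $b_\infty=b(\xi_\infty)$ and its boundary value is $1$. By (8), $W=0$ for $\operatorname{Re}y\le-C$.

The positive part of the difference of two such solutions is bounded and subharmonic in a strip, and vanishes on both sides of it. So it is zero, and
$$W=\tfrac12b_\infty\big(\operatorname{Re}y+\sqrt{2/b_\infty}\big)_+^2 .$$
The rescaled right-hand sides are locally uniformly Lipschitz, because $|\nabla b|\le C/(1-|z|)$. Since the sequence $\xi$ was arbitrary, (O1) and (O2) show that $K=\{re^{i\theta}:r\le r(\theta)\}$, with the bounds stated in 1.

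*Proof of 2.* Take any sequence $\zeta\in\Gamma$. By 1 and (O1), the rescaled functions have subsequential limits. Each limit has Laplacian $1_{\{\operatorname{Re}y>0\}}$ and vanishes on the left half-plane. Its difference from $\frac12(\operatorname{Re}y)_+^2$ is harmonic in $\mathbb C$ and vanishes on a half-plane, so it is zero.

*Proof of 3.* Suppose that $w(z)/d(z)^2\to0$ along a subsequence of points $z\in U$. Part 2 excludes $d(z)/\ell\to0$. The alternative $d(z)/\ell\to\infty$ can occur only in case (a), where (9) excludes it.

If $d(z)/\ell$ has a finite positive limit, use the rescalings above, with $\xi=z/|z|$ in case (c). The rescaled points subconverge to a point outside the limiting core. The limiting solution is positive there, which is a contradiction.

*Proof of 4.* The function $m-\omega$ is positive and harmonic in $U$, and vanishes on $\Gamma$. After dilation by $1/\ell$, the boundaries are uniformly $C^{1,\alpha}$. Normalize the function at an interior point at distance comparable to $\ell$ from both $\zeta$ and $\Gamma$. The Carleson and boundary Schauder estimates bound its local $C^{1,\alpha}$ norm, and Hopf's lemma bounds its normal derivative from below. ∎

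## 6. Proof of Theorem 1

By passing to subsequences, we may assume that $k$ is constant or that $k\to\infty$.

### 6.1 Constant $k$

We are in case (a), and we check that (3) agrees with (1). The isometry $f\mapsto(f\circ F)\sqrt{F'}$ gives $X_k=2\pi R_0^{2k-1}$.

The Gaussian weight in $Y_k$ has mass $\pi/\sqrt{D_0}$. For the normalized Gaussian, $\mathbb E|y|^2=B_0/(2D_0)$. The generating function
$$e_s=\exp\big(sy-\tfrac12s^2\,\mathbb Ey^2\big)=\sum_j P_j(y)\frac{s^j}{j!}$$
defines monic polynomials $P_j$ and satisfies $\mathbb E\,e_s\overline{e_{s'}}=\exp(s\overline{s'}\,\mathbb E|y|^2)$. So the $P_j$ are orthogonal, and
$$Y_k=\frac{\pi\,n!}{\sqrt{D_0}}\Big(\frac{B_0}{2D_0}\Big)^{n},\qquad \frac{X_k}{Y_k}=\frac{2\sqrt{D_0}\,R_0^{2k-1}}{(k-1)!}\Big(\frac{2D_0}{B_0}\Big)^{k-1}.$$
On the other hand, $\mathcal B(\sigma)\to B_0$. By (7) and Lemma 8(5),
$$e^{-2t(\sigma)/h}=e^{-2t_0/h}\Big(\frac{2eR_0^2D_0}{B_0(k-\frac12)h}\Big)^{k-\frac12}(1+o(1)).$$
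Substituting this into (3) gives exactly (1).

### 6.2 Preliminaries for $k\to\infty$

Now $\sqrt h/\ell\to0$ and $t/h\to\infty$ in all three cases. By Lemma 4 and (5), it suffices to prove
$$\Lambda_k=(1+o(1))\,Z\,e^{2t/h},\qquad Z=\sqrt{\pi h/\mathcal B(\sigma)} .\tag{10}$$

Near $\zeta\in\Gamma$ we use the coordinate $y\in\mathbb C$ defined by
$$z=\zeta+\sqrt{h/b(\zeta)}\;\nu(\zeta)\,y .$$
In this coordinate, $\Gamma$ converges locally in $C^1$ to $\{\operatorname{Re}y=0\}$, and $2w/h\to(\operatorname{Re}y)_+^2$.

All $o(1)$ terms below are uniform in $\zeta\in\Gamma$, in bounded $y$, and in $g\in\mathscr H^2$. They may depend on two fixed parameters $L$ and $R$ introduced below. The constants $c,C$ do not depend on $L$ or $R$.

**The ring.** We have $\omega=-\log|\psi|$, where $\psi$ maps $U$ conformally onto $\{e^{-m}<|z|<1\}$. Thus $p=|\psi'/\psi|/2\pi$, and $\log p$ is harmonic in $U$ and continuous on $\overline U$.

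On $\Gamma$ we have $d\mu=p\,ds$. On both $\Gamma$ and $\mathbb T$, the map $\psi$ sends $p\,ds$ to normalized arc length. If $P$ denotes the Poisson integral, differentiating $\omega=G^\mu$ on $\mathbb T$ gives
$$\int P[f]\,d\mu=\int_{\mathbb T}f\,p\,ds .\tag{11}$$

Since $z\psi'/\psi>0$ on $\mathbb T$, the outward flux of $\nabla\log p$ around $K$ is $-2\pi$. Circular means of a harmonic function in an annulus are affine in the logarithm of the radius. Therefore
$$\int_\Gamma p\log p\,ds-\int_{\mathbb T}p\log p\,ds=m.\tag{12}$$

**Smoothing $\mu$.** For $L\ge1$, let $\gamma(y)$ be the probability density on $\mathbb C$ proportional to $(e^{-|y|^2}-e^{-L^2})_+$. Put $\gamma_1(x)=\int\gamma(x+is)\,ds$. Then $\gamma_1\le Ce^{-x^2}$, and $\gamma_1\to\pi^{-1/2}e^{-x^2}$ uniformly as $L\to\infty$. Define
$$\rho(z)=\int_\Gamma\frac{b(\zeta)}h\,\gamma\Big((z-\zeta)\sqrt{b(\zeta)/h}\Big)\,d\mu(\zeta).$$
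This is a probability density with compact support in $\mathbb D$. By Lemma 8(1) and (4), in the coordinate at $\zeta$,
$$\rho=p(\zeta)\sqrt{b(\zeta)/h}\;\big(\gamma_1(\operatorname{Re}y)+o(1)\big).\tag{13}$$

Since $\gamma$ is radial, $G^\rho\le m$, and functions harmonic in $\mathbb D$ have the same integral against $\rho$ and $\mu$. As $|g|^2\le P[|g|^2]$, (11) gives
$$\int|g|^2\rho\le N(g)^2:=\int_{\mathbb T}|g|^2p\,ds,\qquad g\in\mathscr H^2.\tag{14}$$

**A Carleson estimate.** Let $p^*(z)$ be the value of $p$ at a point of $\Gamma$ nearest to $z$. Fix a small $c_1>0$. If $|d(z)|\le r\le c_1\ell$, then Lemma 8 gives $\mu(D(z,2r))\ge c\,r\,p^*(z)$. By Fubini's theorem, the mean value property and (11),
$$\int_{|d|\le r}|g|^2p^*\le\frac Cr\int_\Gamma\int_{D(\zeta,2r)}P[|g|^2]\,dA\,d\mu(\zeta)\le Cr\,N(g)^2 .\tag{15}$$

### 6.3 The lower bound in (10)

Apply Lemma 6 with this $\rho$ and with the outer function $Q$ satisfying $|Q|^2=p$ on $\mathbb T$. The functions $\log|Q|$ and $\log J$ are harmonic, so
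$$\int\rho\log|Q|^2=\int_{\mathbb T}p\log p\,ds,\qquad\int\rho\log J=\int\log J\,d\mu .$$
Taylor's formula and $\Delta\phi=b$ give
$$\frac2h\int\phi\rho=\frac2h\int\phi\,d\mu+\int x^2\gamma_1\,dx+o(1).$$

In $\int\rho\log\rho$, insert the definition of the first factor and use (13) inside the logarithm. For every $\varepsilon>0$, eventually,
$$\int\rho\log\rho\le\int\log\big(p\sqrt{b/h}\big)\,d\mu+\int\gamma_1\log(\gamma_1+\varepsilon)\,dx .$$

Combine these relations with (7), (12) and $b/J^2=B\circ F$. The terms containing $m$ add up to
$$-2nm-m+\frac{2\sigma m}h=0 ,$$
by the choice $\sigma=(n+\frac12)h$. What remains is
$$\log\Lambda_k\ge\frac{2t}h+\frac12\log\frac h{\mathcal B(\sigma)}-\int\gamma_1\big(x^2+\log(\gamma_1+\varepsilon)\big)dx-o(1).$$
As $\varepsilon\to0$ and then $L\to\infty$, the last integral tends to $-\frac12\log\pi$. This proves the lower bound in (10).

### 6.4 The upper bound in (10)

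We construct a subspace of codimension exactly $n$ to use in (5).

**Step 1: a holomorphic function on $U$.** Let $\eta$ be harmonic in $U$, with $\eta=0$ on $\mathbb T$ and
$$\eta=\tfrac12\log\frac{B\circ F}{\mathcal B(\sigma)}\quad\text{on }\Gamma .$$
It is uniformly bounded. Since $\int\eta\,d\mu=0$, its flux around $K$ is zero.

Moreover, $\eta(z)-\eta(\zeta)=o(1)$ for $z\in U$ with $|z-\zeta|=O(\sqrt h)$. To see this, take $\sqrt h\ll r\ll\ell$. The boundary values oscillate by $O(r)$ in $D(\zeta,r)$. By Beurling's estimate, the rest of $\partial U$ has harmonic measure $O((\sqrt h/r)^{1/2})$ at $z$.

The harmonic function $V/h+\frac12\log p+\frac12\eta$ has flux $2\pi\sigma/h-\pi=2\pi n$. So there is a single-valued, zero-free holomorphic function $E$ on $U$ with
$$|E|^2=p\,e^{\eta}e^{2V/h}.$$
It extends across $\mathbb T$ by reflection. On $\mathbb T$ it has winding number $n$ and satisfies $|E|^2=p$. In $U$,
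$$|E|^2e^{-2(\phi+t)/h}=p\,e^\eta e^{-2w/h}.\tag{16}$$

**Step 2: local models.** For $\zeta\in\Gamma$, subtract $\frac h2(\operatorname{Re}y)^2$ from the second-order Taylor polynomial of $\phi+t$ at $\zeta$. The result is a harmonic polynomial $H_\zeta$. Choose an entire function $E_\zeta$ with $|E_\zeta|^2=p(\zeta)e^{\eta(\zeta)}e^{2H_\zeta/h}$ and with $E/E_\zeta>0$ at $y=1$. Then
$$|E_\zeta|^2e^{-2(\phi+t)/h}=(1+o(1))\,p(\zeta)e^{\eta(\zeta)}e^{-(\operatorname{Re}y)^2}.\tag{17}$$
By (16) and Lemma 8, $|E/E_\zeta|\to1$ on compact subsets of $\{\operatorname{Re}y>0\}$. Montel's theorem and the normalization then give $E/E_\zeta\to1$ there.

If $\zeta'\in\Gamma$ and $|\zeta'-\zeta|=O(\sqrt h)$, then (17) gives $|E_{\zeta'}/E_\zeta|\to1$ for bounded $y$. Both functions are asymptotic to $E$ at $y=1$. Hence $E_{\zeta'}/E_\zeta\to1$ for bounded $y$.

**Step 3: gluing.** Fix $R\ge2$, and let $\mathcal L=\{|d|\le(R+1)\sqrt h\}$. Let $\{\zeta_i\}$ be a maximal $\sqrt h$-separated subset of $\Gamma$. The functions $(R+3-|z-\zeta_i|/\sqrt h)_+$ have sum at least $1$ on $\mathcal L$. Normalize them to a partition of unity $\theta_i$ on $\mathcal L$. It has overlap $O_R(1)$, and $|\nabla\theta_i|=O_R(h^{-1/2})$.

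Let $\chi_+$ and $\chi_-$ be the piecewise linear functions of $d/\sqrt h$ that rise from $0$ to $1$ on $[1,2]$ and on $[-R-1,-R]$, respectively. Define the Lipschitz function
$$\tilde E=\chi_+E+(1-\chi_+)\chi_-\sum_i\theta_iE_{\zeta_i}.$$
It equals $E$ where $d\ge2\sqrt h$, and vanishes on $K\setminus\mathcal L$.

Let $z\in\mathcal L$, and let $\zeta$ be a nearest point of $\Gamma$. Then $y=d(z)\sqrt{b(\zeta)/h}$ is real. Step 2 and $\sum\bar\partial\theta_i=0$ give, almost everywhere on $\mathcal L$,
$$|\tilde E|\le(1+o(1))|E_\zeta|,\qquad\sqrt h\,|\bar\partial\tilde E|\le\big(C1_{\{d\le-R\sqrt h\}}+o(1)\big)|E_\zeta| .\tag{18}$$

**Step 4: the weighted norm.** We claim that
$$\int_{\mathbb D}|\tilde Eg|^2Je^{-2(\phi+t)/h}\le\big(1+C/R+o(1)\big)\,Z\,N(g)^2 .\tag{19}$$

Choose $L$ so large that $\pi^{-1/2}e^{-x^2}\le(1+1/R)\gamma_1(x)$ for $|x|\le(R+1)\sqrt{\max b}$. On $\Gamma$ we have $e^\eta J=\sqrt{b/\mathcal B(\sigma)}$. So (13), (17) and (18) give
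$$|\tilde E|^2Je^{-2(\phi+t)/h}\le(1+1/R+o(1))\,Z\rho\quad\text{on }\mathcal L .$$
By (14), the contribution of $\mathcal L$ satisfies the bound in (19).

On $U\setminus\mathcal L$, (16) and Lemma 8(3) bound the integrand by $C|g|^2pe^{-cd^2/h}$. Where $d\le c_1\ell$ we have $p\le Cp^*$. By (15), this region contributes at most
$$C\sum_{j\ge R}(j+1)e^{-cj^2}\sqrt h\,N(g)^2\le(C/R)\,Z\,N(g)^2 .$$
It remains to show that the region $\{d>c_1\ell\}$ contributes $o(\sqrt h)N(g)^2$.

*Cases (a) and (b).* Since $K$ stays in a compact subset of $\mathbb D$, (11) gives $p\ge c$ on $\mathbb T$. Hence $\|g\|\le CN(g)$. By (6), $p\le C/d$ in $U$. In the present region, $d$ is comparable to $|z-\zeta_0|$ for any $\zeta_0\in K$.

On a fixed compact neighbourhood of the cores we have $|g|\le C\|g\|$. The contribution from there is at most
$$C\|g\|^2\int_{c_1\ell}^\infty e^{-cr^2/h}dr=o(\sqrt h)\|g\|^2 .$$
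The rest of $\mathbb D$ contributes $O(e^{-c/h})\|g\|^2$.

*Case (c).* By (8) and comparison with multiples of $\log|z|$, the function $p$ is comparable to $m/\ell$ on $\mathbb T$. Since $\int_{\mathbb T}p\,ds=1$, it follows that $m\le C\ell$ and that $p\ge c$ on $\mathbb T$. The gradient estimate for $\omega$, reflected across $\mathbb T$, gives $p\le C$ where $d>c_1\ell$.

By (8), $\int_U|g|^2\le C\ell\|g\|^2$. The contribution is therefore at most $C\ell e^{-c\ell^2/h}N(g)^2=o(\sqrt h)N(g)^2$. This proves (19).

**Step 5: the $\bar\partial$-correction.** We use Hörmander's theorem [15] in the following form. If $\Psi$ is $C^2$ and strictly subharmonic on a disc, the minimal solution of $\bar\partial u=f$ satisfies
$$\int|u|^2e^{-\Psi}\le4\int\frac{|f|^2e^{-\Psi}}{\Delta\Psi}.$$

Extend $V$ by odd reflection across $\mathbb T$. Then $\Delta V=b1_K$ in $\{|z|<1+\delta\}$. Let $V_h$ be the convolution of $V$ with a standard radial mollifier of radius $5\sqrt h$. On $\mathbb D'=\{|z|<1+\delta/2\}$, the function $V_h$ is subharmonic and $0\le V_h-V\le Ch$.

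By Lemma 8, $\Delta V_h\ge c$ and $w\le Ch$ on $\{d\le2\sqrt h\}$. This set contains the support of $\bar\partial\tilde E$.

Take $\Psi=2V_h/h+|z|^2$ on $\mathbb D'$. Let $u_g$ be the minimal solution of $\bar\partial u_g=g\,\bar\partial\tilde E$, with the right side extended by zero. It depends linearly on $g$. By (15), (17) and (18),
$$\int_{\mathbb D'}|u_g|^2e^{-2V/h}\le Ch\int|g\,\bar\partial\tilde E|^2e^{-2(\phi+t)/h}\le\big(CRe^{-cR^2}+o(1)\big)\sqrt h\,N(g)^2.\tag{20}$$

In the ring $\big||z|-1\big|<\delta/2$, the function $u_g$ is holomorphic and $V$ is harmonic. So $|u_g|^2e^{-2V/h}$ is subharmonic there. Since $V=0$ on $\mathbb T$, the mean value inequality gives
$$\int_{\mathbb T}|u_g|^2ds\le\frac C\delta\int_{\mathbb D'}|u_g|^2e^{-2V/h}=o(1)\,N(g)^2.\tag{21}$$

**Step 6: the codimension.** Define $Tg=\tilde Eg-u_g$. This function is holomorphic in $\mathbb D$ and belongs to $\mathscr H^2$. By (21) and $|E|^2=p$ on $\mathbb T$,
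$$\|Tg\|\ge(1-o(1))N(g).$$
In particular, $T$ is injective.

With $P_+$ the Szegő projection, $Tg=P_+(Eg)-P_+u_g$ on $\mathbb T$. The first term is a Toeplitz operator whose symbol is continuous, zero-free and of winding number $n$. It is therefore Fredholm of index $-n$. The second term is compact, because it factors through restriction of $g$ to a compact subset of $\mathbb D$.

Thus $T$ has index $-n$, and its range is closed of codimension exactly $n$. Since $\phi+t\ge V$, estimates (19) and (20) and the triangle inequality give
$$e^{-2t/h}M(Tg)\le\big(1+C/R+o(1)\big)\,Z\,\|Tg\|^2 .$$
By (5), $\limsup\Lambda_ke^{-2t/h}/Z\le1+C/R$. Letting $R\to\infty$ proves (10), and with it Theorem 1. ∎

## 7. Proof of Corollary 2

**(i)** Lemma 8(1), applied to arbitrary sequences $\sigma\to0$, shows that all $\sigma$ in some interval $(0,\sigma_0]$ are regular. Any sequence $(h,k)$ with $h\to0$ and $k\le\sigma_0/h$ then has a subsequence in case (a) or (b). This gives the uniformity.

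**(ii)** For convex $\Omega$ and constant $B$, the function $-\phi$ is a multiple of the torsion function. Hence (M) holds; see [3, §3] and the references there. The cores of (2) are convex in this setting, by results of Friedman–Phillips and Kawohl; see [16].

A compact convex set of positive area is the closure of a Lipschitz Jordan domain. So every $\sigma\in(0,\sigma_*)$ is regular. Every sequence in the stated range therefore has a subsequence in case (a), (b) or (c).

**(iii)** Suppose that $(\sigma_*-kh)/\sqrt h\to+\infty$. Choose $k'\ge k$ in case (c). Then $\lambda_k\le\lambda_{k'}=o(\sqrt h)$, by (3) and Lemma 5.

Conversely, suppose that along a sequence $(\sigma_*-kh)/\sqrt h$ is bounded above, while $\lambda_k=\varepsilon\sqrt h$ with $\varepsilon\to0$. Choose $k'\le k$ in case (c), and put $\sigma'=(k'-\frac12)h$. By Lemma 5, we can let $(\sigma_*-\sigma')/\sqrt h$ tend to infinity so slowly that $e^{-2t(\sigma')/h}\ge\sqrt\varepsilon$. Then (3) gives $\lambda_{k'}\ge c\sqrt{\varepsilon h}>\lambda_k$ eventually, which is a contradiction. ∎
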